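\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{times}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{prty}[lem]{Property}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vp}{\varphi}

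\title[Bounded polynomials and Lipschitz trivial values]
{Polynomials bounded on a tube and Lipschitz trivial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Costa, Grandjean and Michalska:
a value of a real or complex polynomial mapping is Lipschitz trivial exactly when the mapping is a linear surjection followed by a polynomial mapping which is regular and proper at that value. The factorization comes from a short induction on the degree, showing that a polynomial bounded on a tube of constant radius is a polynomial in the linear forms bounded on that tube.
\end{abstract}

\maketitle

\section*{Introduction}

A polynomial mapping $f:\K^n\to\K^p$, with $\K=\R$ or $\C$, is a trivial smooth fibre bundle near a generic value, a fact which goes back to Thom \cite{Tho}. Fernandes, Grandjean and Soares \cite{FGS} asked when the trivialization can be chosen bi-Lipschitz. They showed that among non-constant complex polynomial functions this happens only for polynomials in one linear form. Costa, Grandjean and Michalska then settled the general case.

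\begin{mainthm}[\cite{CGM}]
Consider a polynomial mapping $f:\K^n\to\K^p$ and a point $\bc\in\K^p$. Write $n-1-m$ for the dimension of the accumulation set at infinity of $f^{-1}(\bc)$. The following conditions are equivalent:
\begin{enumerate}[(a)]
\item $\bc$ is a Lipschitz trivial value of $f$;
\item $f=g\circ\pi$, where $\pi:\K^n\to\K^m$ is a linear surjection and $g:\K^m\to\K^p$ is a polynomial mapping which is regular and proper at $\bc$.
\end{enumerate}
\end{mainthm}

In \cite{CGM} the result is phrased for values attained by $f$. We allow the empty level as well; in (b), the mapping $f$ attains $\bc$ exactly when $g$ does.

This note gives a simpler proof that (a) implies (b). The argument of \cite{FGS} rests on an analysis of Puiseux roots of plane curves. That of \cite{CGM}, the simplest known to us, reaches each point at infinity of the level by an analytic arc. It truncates the Puiseux expansion of the arc, embeds the truncation in a dominant family of polynomial arcs, and differentiates $f$ along these to eliminate one variable. Properness then comes from a dimension count at infinity, and regularity from the theorems of Sard and Rademacher.

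We start from the same observation as \cite{CGM}: the preimage of a small ball centred at $\bc$ lies between two tubes around the level. We then take for $\pi$ a basis of the linear forms bounded on the smaller tube. Differentiation preserves the boundedness of a polynomial on a tube, so induction on the degree gives $f=g\circ\pi$ (Lemma~\ref{lem:key}). The mapping $g$ is proper at $\bc$ by the very choice of $\pi$, and regularity follows from the definition of the differential. Thus the implication uses only linear algebra and calculus. For the converse we use Ehresmann's Theorem, as \cite{CGM} does.

The phenomenon behind Lemma~\ref{lem:key} is classical in the theory of differential operators with constant coefficients. H\"ormander's function $\widetilde P(\xi)=(\sum_\alpha|\partial^\alpha P(\xi)|^2)^{1/2}$ is comparable to the supremum of $|P|$ on the unit ball centred at $\xi$, and it tends to infinity with the distance from $\xi$ to the space of translations preserving the polynomial $P$, see \cite[Chapter~10]{Hor}. It is also akin to the Kostant--Rosenlicht Theorem on closed orbits of unipotent groups \cite{Ros}. We use none of these results. Our contribution is to reduce the theorem to the lemma, in a form which can be proved in a few lines.

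Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:diff} contains the steps which do not involve polynomials. The theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:complex} recovers its complex form.

\section{Preliminaries}\label{sec:prelim}

Polynomials, linear mappings and dimensions are taken over $\K$, and $\dim\emptyset=-1$. Subsets of $\K^n$ carry the Euclidean distance of $\K^n$, and a product carries the sum of the distances of its factors. We write $B(\bx,r)$ for an open ball and
$$
T_r(S):=\bigcup_{\bx\in S}B(\bx,r)
$$
for the \emph{tube} of radius $r>0$ around $S\subset\K^n$. The \emph{accumulation set at infinity} $S^\infty$ consists of the points $[\bv:0]\in\K\mathbb{P}^n$ which are limits of points $[\bx:1]$ with $\bx\in S$.

\begin{defi}
A $\cC^1$ mapping $\vp:\K^n\to\K^p$ is \emph{regular at} $\bc$ if its differential is onto at every point of $\vp^{-1}(\bc)$. It is \emph{proper at} $\bc$ if $\vp:\vp^{-1}(\cV)\to\cV$ is proper for some neighbourhood $\cV$ of $\bc$ or, equivalently, if some neighbourhood of $\bc$ has bounded preimage.
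\end{defi}

\begin{defi}\label{def:triv}
The point $\bc$ is a \emph{Lipschitz trivial value} of $\vp$ if, for some neighbourhood $\cV$ of $\bc$, there is a bi-Lipschitz homeomorphism
$$
H:\vp^{-1}(\bc)\times\cV\to\vp^{-1}(\cV)
\quad\text{with}\quad \vp(H(\bz,\bt))=\bt .
$$
\end{defi}

These properties are unaffected by a linear change of coordinates in $\K^n$, and $\cV$ may always be shrunk.

We shall use Ehresmann's Theorem \cite{Ehr} in the following form. If $g:M\to N$ is a proper $\cC^\infty$ submersion of manifolds without boundary, then each $\bc\in N$ has an open neighbourhood $\cW$ with a diffeomorphism $h:g^{-1}(\bc)\times\cW\to g^{-1}(\cW)$ such that $g(h(\bu,\bt))=\bt$. The fibre is allowed to be empty.

\section{Lipschitz trivial values of differentiable mappings}\label{sec:diff}

We give two necessary conditions for Lipschitz triviality and a sufficient one. Point (ii) below and Property~\ref{prty:converse} follow \cite[Section~2]{CGM}. The proof of (i) is the usual argument that metric regularity forces the differential to be onto.

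\begin{prop}\label{prop:tubes}
Let $\bc$ be a Lipschitz trivial value of a $\cC^1$ mapping $\vp:\K^n\to\K^p$, and let $F:=\vp^{-1}(\bc)$. Then
\begin{enumerate}[(i)]
\item $\vp$ is regular at $\bc$;
\item $T_\delta(F)\subset\vp^{-1}(\cV)\subset T_\epsilon(F)$ for some ball $\cV$ centred at $\bc$ and some $\delta,\epsilon>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $H$ as in Definition~\ref{def:triv} over $\cV=B(\bc,r)$, let $L>0$ be a Lipschitz constant of both $H$ and $H^{-1}$, and put $\cU:=\vp^{-1}(\cV)$. Any $\bx\in\cU$ is of the form $H(\bz,\vp(\bx))$, and the mapping $s:=H(\bz,\cdot)$ satisfies
\begin{equation}\label{eq:section}
\vp(s(\bt))=\bt,\qquad \|s(\bt)-\bx\|\le L\|\bt-\vp(\bx)\|
\qquad(\bt\in\cV).
\end{equation}

(i) If $\bx\in F$, then \eqref{eq:section} gives
$$
\bt-\bc=\vp(s(\bt))-\vp(\bx)=D_\bx\vp\,(s(\bt)-\bx)+o(\|\bt-\bc\|).
$$
Put $\bt=\bc+\lambda\be$ with $\be\in\K^p$, divide by $\lambda$ and let $\lambda\to0^+$. The image of $D_\bx\vp$ is closed, so it contains $\be$.

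(ii) Taking $\bt=\bc$ in \eqref{eq:section} gives the second inclusion with $\epsilon=Lr$. For the first we may assume $\cU\neq\K^n$. Given $\bx\in F$, let $\by$ be a point of the closed set $\K^n\setminus\cU$ nearest to $\bx$. The segment $[\bx,\by)$ lies in $\cU$, where $\vp$ is $L$-Lipschitz, being a component of $H^{-1}$. By continuity $r\le\|\vp(\by)-\bc\|\le L\|\by-\bx\|$, so we can take $\delta=r/L$.
\end{proof}

\begin{prty}\label{prty:converse}
If a $\cC^\infty$ mapping $g:\K^m\to\K^p$ is regular and proper at $\bc$, and $\pi:\K^n\to\K^m$ is a linear surjection, then $\bc$ is a Lipschitz trivial value of $g\circ\pi$.
\end{prty}

\begin{proof}
The critical points of $g$ lying over a small closed ball centred at $\bc$ form a compact set whose image misses $\bc$. So $g$ is a proper submersion over an open neighbourhood of $\bc$. Take $\cW$ and $h$ from Ehresmann's Theorem, and a closed ball $\cV\subset\cW$ centred at $\bc$. As smooth mappings between submanifolds of Euclidean spaces, $h$ and $h^{-1}$ are locally Lipschitz. Hence they are Lipschitz on the compact sets $g^{-1}(\bc)\times\cV$ and $g^{-1}(\cV)$. In linear coordinates such that $\pi(\bu,\bw)=\bu$, the formula $H((\bu,\bw),\bt):=(h(\bu,\bt),\bw)$ defines a bi-Lipschitz trivialization of $g\circ\pi$ over $\cV$.
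\end{proof}

\section{Polynomials bounded on a tube depend only on bounded linear forms}\label{sec:main}

Property~\ref{prty:converse} shows that (b) implies (a) in the theorem of the Introduction. Here is the other implication.

\begin{thm}\label{thm:main}
Let $\bc$ be a Lipschitz trivial value of a polynomial mapping $f:\K^n\to\K^p$. Put $F:=f^{-1}(\bc)$ and write $\dim F^\infty=n-1-m$. Then $f=g\circ\pi$ for a linear surjection $\pi:\K^n\to\K^m$ and a polynomial mapping $g:\K^m\to\K^p$ which is regular and proper at $\bc$.
\end{thm}

The proof rests on one lemma, in which the set $S$ is arbitrary.

\begin{lem}\label{lem:key}
Let $T=T_\delta(S)$ be a tube in $\K^n$, and let $u_1,\dots,u_k$ be a basis of the space of linear forms bounded on $T$. Every polynomial $P$ bounded on $T$ belongs to $\K[u_1,\dots,u_k]$.
\end{lem}

\begin{proof}
Complete $\bu=(u_1,\dots,u_k)$ to linear coordinates $(\bu,\bw)$ of $\K^n$, and let $\partial$ stand for any of the $n$ partial derivatives in these coordinates. We use induction on $d=\deg P$, the case of constants being clear.

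The polynomials of degree at most $d$ form a finite-dimensional space, normed by the supremum of the modulus over $B(\bo,\delta)$. The linear operator $\partial$ is bounded on this space and commutes with translations. Hence there is a constant $C$ such that
$$
\sup_{B(\bx,\delta)}|\partial P|\le C\sup_{B(\bx,\delta)}|P|
\qquad\text{for all }\bx\in\K^n.
$$
So $\partial P$ is bounded on $T$, and by induction it does not depend on $\bw$. It follows that
$$
\partial(\partial_{w_j}P)=\partial_{w_j}(\partial P)=0
$$
for every $\partial$ and every $j$. Thus each $\partial_{w_j}P$ is constant, that is,
$$
P=Q(\bu)+\ell(\bw)
$$
for a polynomial $Q$ and a linear form $\ell$. Since $P$ and $\bu$ are bounded on $T$, so is $\ell(\bw)$. This form is then a linear combination of $u_1,\dots,u_k$, which forces $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cV$, $\delta$, $\epsilon$ from Proposition~\ref{prop:tubes}. If $F$ is empty, then $m=n$ and $f^{-1}(\cV)$ is empty, so we take $\pi=\mathrm{id}$ and $g=f$. Assume that $F$ is not empty.

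The components of $f$ are bounded on $T:=T_\delta(F)$, since $f(T)\subset\cV$. By Lemma~\ref{lem:key} we have $f=g\circ\pi$, where $g$ is polynomial and $\pi:=(u_1,\dots,u_k):\K^n\to\K^k$ is a linear surjection bounded on $F$. Being linear, $\pi$ is also bounded on $T_\epsilon(F)$. Therefore
$$
g^{-1}(\cV)=\pi(f^{-1}(\cV))\subset\pi(T_\epsilon(F))
$$
is bounded, and $g$ is proper at $\bc$. The differential $D_\bx f=D_{\pi(\bx)}g\circ\pi$ is onto at every $\bx\in F$ by Proposition~\ref{prop:tubes}, and $\pi(F)=g^{-1}(\bc)$, so $g$ is regular at $\bc$.

Finally, in the coordinates $(\bu,\bw)$ we have $F=g^{-1}(\bc)\times\K^{n-k}$, with a first factor which is bounded and non-empty. So $F^\infty=\{[\bv:0]:\bv\in\ker\pi,\ \bv\ne\bo\}$. This set has dimension $n-1-k$, whence $k=m$.
\end{proof}

\begin{ex}
The constant radius is essential in Lemma~\ref{lem:key}. The polynomial $y-x^2$ is bounded on the open neighbourhood $\{|y-x^2|<1\}$ of a parabola in $\K^2$, although no non-zero linear form is bounded there.
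\end{ex}

\section{On the complex case}\label{sec:complex}

Over $\C$ the theorem has the following equivalent form, given in \cite[Corollary~4.1]{CGM}. For $p=1$ it is the result of \cite{FGS}.

\begin{cor}
The polynomial mappings $f:\C^n\to\C^p$ which attain a Lipschitz trivial value are exactly the composites $g\circ\pi$ of a linear surjection $\pi:\C^n\to\C^p$ with a dominant polynomial mapping $g:\C^p\to\C^p$.
\end{cor}

\begin{proof}
Suppose that $f$ attains the Lipschitz trivial value $\bc$, and write $f=g\circ\pi$ as in Theorem~\ref{thm:main}. Then $g^{-1}(\bc)$ is a non-empty compact complex submanifold of $\C^m$ of dimension $m-p$. It is finite by the maximum principle, so $m=p$. The mapping $g$ is a submersion at the points of this level, hence it is dominant.

Conversely, let $g:\C^p\to\C^p$ be dominant. Each coordinate $u_i$ is algebraic over $\C(g_1,\dots,g_p)$, so it satisfies an equation with coefficients in $\C[g_1,\dots,g_p]$ and with leading coefficient $a_i(g)$, for a non-zero polynomial $a_i$. These equations bound $\bu$ when $g(\bu)$ is close to a value at which $a_1\cdots a_p\neq0$, so $g$ is proper at every such value. The image of $g$ contains a non-empty Zariski open set, and the critical values have measure zero. Thus almost every $\bc$ is an attained value at which $g$ is regular and proper, and Property~\ref{prty:converse} applies.
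\end{proof}

\end{document}
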